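\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\F}{\mathcal{F}}

\title{A Short Proof that Strings-and-Coins and Nimstring\\ are PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Demaine and Diomidova showed that Strings-and-Coins, Nimstring, and
  Coins-are-Lava are strongly PSPACE-complete on multigraphs.
  We give a simpler proof. Once the variables of a formula have been set,
  the game is decided by at most two races, each at a single coin,
  and one strategy serves both players.
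  For Nimstring and Strings-and-Coins the proof yields simple graphs,
  which in the case of Nimstring answers a question from their paper.
\end{abstract}

\section{Introduction}

Good Dots-and-Boxes players care less about the next box than about who will
run out of safe moves first. Berlekamp, Conway, and Guy
\cite[ch.~16]{BCG03} built a theory on this observation, using two games played
on graphs. Each box becomes a \defn{coin}, and each undrawn side becomes a
\defn{string} that ties the coin to a neighbor or to the \defn{ground}.
A move cuts a string, and whoever cuts the last string of a coin takes that coin
and goes again. \defn{Strings-and-Coins} is won by taking more coins than the
opponent. \defn{Nimstring} ignores the score, and is lost by the player who has
to move when no string is left.

\paragraph{Related work.}
\emph{Winning Ways} \cite{BCG03} shows that Strings-and-Coins is NP-hard.
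Demaine and Diomidova \cite{DD21} proved both games PSPACE-complete on
multigraphs. Their main step is the hardness of a third game,
\defn{Coins-are-Lava}, in which no coin may be taken; they obtain it from
Schaefer's game on positive DNF formulas \cite{Sch78}.
Burke, Davies, and Tennenhouse \cite{BDT26} adapted that construction to
connected bipartite multigraphs in their work on NoGo.
Buchin, Hagedoorn, Kostitsyna, and van Mulken \cite{BHKM21} proved that
Dots-and-Boxes itself is PSPACE-complete. Their argument depends on the score,
so it covers Strings-and-Coins but not the other two games.

\paragraph{Results.}
We reprove that all three games are PSPACE-complete, assuming only
Schaefer's theorem.
In the reduction of \cite{DD21}, every true variable sends a signal toward
the clauses, and the players race to steer each signal.
Controlling the outcome takes two layers of wires, two kinds of auxiliary
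clauses, and a four-phase strategy for each player.
We evaluate the formula in the opposite direction.
One race selects a clause, a second race tests that clause,
and the other clauses are never examined.
The argument is the same for both players, and a short counting lemma
shows that nothing played after these races can change the winner.

By subdividing the strings when we pass to Nimstring, we also show that
Nimstring is PSPACE-complete on simple graphs, which was left open in
\cite[\S5]{DD21}.

Several ingredients come from \cite{DD21}: the route through Coins-are-Lava,
the two-string variable gadget, the use of parallel strings at different scales
to order the play, and the padding that turns a logical condition into a
majority. Our graph has the same skeleton as Bonnet's reduction to Arc Kayles
\cite{Bon26}, namely a root that reaches each clause by a path of length two,
with each clause adjacent to its variable gadgets. His endgame analysis also
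relies on pendant vertices, though for a different game.

\section{Nimstring}

This section fixes the rules and proves two classical facts from
\emph{Winning Ways}.

\begin{definition}[Positions]
  A \defn{position} is a multigraph of coins and strings, in which each string
  joins two different coins or joins a coin to the ground, and every coin has at
  least one string. It is \defn{simple} if no two strings have the same ends,
  with the ground counted as one vertex.
  Cutting the last string of a coin \defn{frees} that coin.
\end{definition}

\begin{definition}[Strings-and-Coins and Nimstring]
  Two players take turns cutting one string. A player whose cut frees any coins
  collects them and must cut again. When no strings remain, Strings-and-Coins
  is won by the player with more coins, and Nimstring is lost by the player
  who is due to move.
\end{definition}

For each game in this paper, the problem is to decide whether the first player
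can force a win. The input lists every string separately, so our hardness
results hold in the strong sense. A play has at most one cut per string,
so a depth-first search of the game tree places each problem in PSPACE.

\begin{lemma}[{\cite[p.~552]{BCG03}}]\label{lem:cycle}
  Let $H$ be a position with $k$ coins, and let $H'$ be $H$ together with a
  disjoint cycle of $k+3$ coins. The winner of Nimstring on $H$ wins
  Strings-and-Coins on $H'$.
\end{lemma}

\begin{proof}
  The winner follows the Nimstring strategy in $H$. This strategy always
  supplies a move, so the opponent is the first to cut the cycle.
  That cut frees nothing. The winner then cuts along the resulting path,
  freeing a coin with every cut, and collects $k+3$ of the $2k+3$ coins.
\end{proof}

\begin{lemma}[{\cite[p.~557]{BCG03}}]\label{lem:loony}
  Suppose that a coin $p$ has a single string $a$, that $a$ leads to a coin $q$
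  of degree $2$, and that the other string $b$ of $q$ leads to the ground or to
  a coin of degree at least $2$. Then the player to move wins Nimstring.
\end{lemma}

\begin{proof}
  Let $P$ be the position without $p,q,a,b$.
  If moving first wins $P$, we cut $a$ and then $b$. Both cuts free a coin,
  so we move first in $P$.
  Otherwise we cut only $b$, which frees nothing, and then follow the second
  player's winning strategy in $P$. An opponent who cuts $a$ frees $p$ and $q$
  and keeps the turn, so the play in $P$ is unaffected and we always have a move.
\end{proof}

\section{Coins-are-Lava}

\begin{definition}[Coins-are-Lava \cite{DD21}]
  Two players take turns cutting one string, and a cut is legal only if it frees
  no coin. A player with no legal cut loses.
\end{definition}

The next reduction is that of \cite{DD21} with one addition: we put a coin in
the middle of every string. The idea that such a coin can be harmless goes back
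to the Nimstring ``mutations'' of \cite[ch.~16]{BCG03}.

\begin{lemma}\label{lem:tails}
  From a nonempty position $G$ one can compute in polynomial time a simple
  position $H$ such that the winner of Coins-are-Lava on $G$ wins Nimstring
  on $H$.
\end{lemma}

\begin{proof}
  Split each string of $G$ into two halves by inserting a new coin.
  Give each original coin $u$ its own \defn{tail}, a path
  $u,t_1,t_2,t_3,\text{ground}$ through three new coins.
  The result $H$ is simple.
  During play, a string of $G$ is \defn{live} while both of its halves remain.
  If just one half remains, that half is a \defn{stub}.

  Call a cut \defn{honest} if it removes a stub, or if it removes half of a live
  string and leaves every original coin with a live string.
  The first kind frees the inserted coin and keeps the turn.
  The second kind frees nothing and ends the turn.
  So honest play is Coins-are-Lava on the live strings.

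  The winner on $G$ begins each turn by cutting all stubs, and then follows the
  Coins-are-Lava strategy. This strategy always supplies a move, and honest play
  leaves the tails in place, so the opponent must eventually make a dishonest
  cut. That cut frees nothing. Once the winner has cleared the stubs,
  Lemma~\ref{lem:loony} applies as follows.
  \begin{center}
    \begin{tabular}{l|ccc}
      dishonest cut & $p$ & $q$ & far end of $b$ \\ \hline
      half of the last live string of $u$ & $u$ & $t_1$ & $t_2$ \\
      $u$ to $t_1$    & $t_1$ & $t_2$ & $t_3$ \\
      $t_1$ to $t_2$  & $t_2$ & $t_3$ & ground \\
      $t_2$ to $t_3$  & $t_2$ & $t_1$ & $u$ \\
      $t_3$ to ground & $t_3$ & $t_2$ & $t_1$
    \end{tabular}
  \end{center}
  In the fourth row, $u$ has degree at least $2$ because it still has a live
  string.
\end{proof}

\section{PSPACE-Hardness}

We reduce from the following game, which Schaefer calls
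$G_{\mathrm{pos}}(\text{POS DNF})$.

\begin{definition}[Game SAT]
  The input is a formula $\F=C_1\lor\dots\lor C_m$ on variables
  $x_1,\dots,x_n$, where each \defn{clause} $C_j$ is a conjunction of
  $|C_j|\ge1$ distinct unnegated variables.
  Trudy and Fallon take turns choosing an unset variable, with Trudy first.
  Trudy sets her choices to true, and Fallon sets his to false.
  When all variables are set, Trudy wins if $\F$ is true, and Fallon wins
  otherwise.
\end{definition}

\begin{theorem}[Schaefer \cite{Sch78}]
  Deciding whether Trudy wins Game SAT is PSPACE-complete.
\end{theorem}

Each turn of Coins-are-Lava removes exactly one string, so the number of strings
left at the end determines the winner. The following lemma recognizes positions
in which this number is already fixed.

\begin{lemma}\label{lem:endgame}
  Let $B$ be a set of coins in a Coins-are-Lava position such that
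  \begin{enumerate}
    \item[(i)] every string between two coins has an end in $B$, and
    \item[(ii)] every $b\in B$ has a \defn{pendant}, meaning a coin outside $B$
      whose strings all lead to $b$.
  \end{enumerate}
  However play continues, the final number of strings equals the number of
  coins outside $B$.
\end{lemma}

\begin{proof}
  Both conditions persist as strings are cut. At the end, each string $e$ is the
  only string of some coin, since otherwise $e$ could be cut.
  We can choose this coin outside $B$: if $e$ is the only string of $b\in B$,
  then it is also the only string of the pendant of $b$.
  By (i), $e$ has no other end outside~$B$.
  So sending each string to its unique end outside $B$ is an injection.
  It is a surjection because every coin still has a string.
\end{proof}

\begin{theorem}\label{thm:main}
  Coins-are-Lava is PSPACE-complete.
\end{theorem}

\begin{figure}[ht]
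  \centering
  \begin{tikzpicture}[
      coin/.style={draw,circle,minimum size=7mm,inner sep=0},
      tied/.style={draw,rectangle,fill=black!12,minimum size=6.5mm,inner sep=0},
      rope/.style={double,double distance=1.2pt},
      every node/.style={font=\small}]
    \node[coin] (r) at (0,0) {$r$};
    \node[tied] (z) at (-2.2,0) {$z$};
    \foreach \k/\h in {1/0.9,2/-0.9} {
      \node[coin] (w\k) at (2.2,\h) {$w_{\k}$};
      \node[coin] (c\k) at (4.6,\h) {$c_{\k}$};
      \draw[rope] (w\k) -- node[above] {$3N^2$} (c\k);
    }
    \foreach \k/\h in {1/1.8,2/0,3/-1.8} {
      \node[tied] (x\k) at (7.2,\h) {$x_{\k}$};
      \node[coin] (v\k) at (8.8,\h) {$v_{\k}$};
      \node[tied] (y\k) at (10.4,\h) {$\bar x_{\k}$};
      \draw (x\k) -- (v\k) -- (y\k);
    }
    \draw[rope] (r) -- node[above] {$3N$} (z);
    \draw[rope] (r) -- node[above,sloped] {$2N$} (w1);
    \draw[rope] (r) -- node[below,sloped] {$2N$} (w2);
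    \draw[rope] (c1) -- node[above,sloped] {$2N^2$} (x1);
    \draw[rope] (c1) -- node[above,sloped,pos=0.6] {$2N^2$} (x2);
    \draw[rope] (c2) -- node[below,sloped,pos=0.6] {$2N^2$} (x2);
    \draw[rope] (c2) -- node[below,sloped] {$2N^2$} (x3);
  \end{tikzpicture}
  \caption{The whole position $G$ for $(x_1\land x_2)\lor(x_2\land x_3)$.
    A double line stands for the indicated number of parallel strings.
    Each square coin also has $N^3$ strings to the ground.}
  \label{fig:reduction}
\end{figure}

\begin{proof}
  Let $\F$ be an instance of Game SAT. By repeating a clause if necessary,
  assume that $m$ is even. Put $N=8(m+n)$.

  \medskip\noindent\emph{The position.}
  The position $G$ has coins $v_i,x_i,\bar x_i$ for each variable, coins
  $w_j,c_j$ for each clause, and two more coins $r,z$.
  They are joined as follows; see Figure~\ref{fig:reduction}.
  \begin{itemize}
    \item Each $v_i$ has one string to $x_i$ and one to $\bar x_i$.
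    \item The coin $r$ has $2N$ strings to each $w_j$, and $(2m-1)N$ strings
      to $z$.
    \item Each $c_j$ has $2N^2$ strings to each $x_i$ in $C_j$, and
      $(2|C_j|-1)N^2$ strings to $w_j$.
    \item Each of the coins $x_i$, $\bar x_i$, and $z$ has $N^3$ strings to the
      ground.
  \end{itemize}
  Thus $G$ has $3n+2m+2$ coins and an even number of strings, and it can be
  written down in polynomial time. Trudy moves first on $G$.

  At most one of the two strings of $v_i$ can ever be cut, and cutting it
  \defn{sets} the variable $x_i$. The variable is false if $v_i$ stays tied to
  the coin $x_i$, and true if $v_i$ stays tied to $\bar x_i$.

  An assignment to the variables also gives truth values to the strings of $G$
  at $r$ and at each $c_j$.
  A string at $r$ is true if it leads to $z$, or to a coin $w_j$ with $C_j$ true.
  A string at $c_j$ is true if it leads to a true $x_i$.
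  The other strings at these coins are false.
  If exactly $t$ clauses are true, and exactly $f$ variables of $C_j$ are false,
  then in $G$ we have
  \[
    \#\text{true}-\#\text{false}=(4t-1)N \ \text{ at } r,
    \qquad
    \#\text{false}-\#\text{true}=(4f-1)N^2 \ \text{ at } c_j.
  \]
  Since $\F$ is true exactly when $t\ge1$, and $C_j$ is false exactly when
  $f\ge1$, we obtain:
  \begin{itemize}
    \item[$(*)$] In $G$, the strings at $r$ that agree with $\F$ outnumber the
      rest by at least $N$, and the strings at $c_j$ that agree with $C_j$
      outnumber the rest by at least $N^2$.
  \end{itemize}

  \medskip\noindent\emph{The strategy.}
  Let $W$ be the player who wins Game SAT on $\F$. It suffices to show that $W$
  wins on $G$. Call the truth value that $W$ wants \defn{good}, and the other
  value \defn{bad}.

  To \defn{trim} a coin, $W$ cuts one of its strings on each turn, choosing a
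  bad one whenever possible, until only one string is left.
  For a coin of degree $d$ this takes at most $2d$ cuts, counting the opponent's
  replies. If the good strings outnumber the bad ones when $W$ begins, then the
  surviving string is good. Indeed, while bad strings remain, each round removes
  at least one bad string and at most one good string, so the bad ones run out
  first.

  The strategy has three phases. The second and third begin on a turn of $W$.
  \begin{enumerate}
    \item \emph{Set all the variables so that $\F$ is good.}
      This is a standard simulation. Player $W$ follows the winning strategy in
      an imaginary play of Game SAT, and copies those moves to the board.
      If the opponent's cut sets, to either value, a variable that is unset in
      the imaginary play, then $W$ imagines that the opponent chose it.
      After any other cut, $W$ imagines an arbitrary choice by the opponent.
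      Every variable that is unset in the imaginary play is therefore unset on
      the board, so copying is always possible.
      When the imaginary play ends, $W$ sets any remaining variables arbitrarily.
      Every variable that is good in the imaginary play is good on the board,
      so $\F$ is good on the board by monotonicity.
      Each move of $W$ sets a variable, so this phase takes at most $2n+1<N$
      cuts.

    \item \emph{Trim $r$.}
      Fewer than $N$ cuts precede this phase, so by $(*)$ the surviving string
      is good. The total number of cuts is now less than $N+2(4m-1)N<N^2$.

    \item \emph{If the surviving string of $r$ leads to some $w_j$, trim $c_j$.}
      That string is good, so $C_j$ is good.
      Fewer than $N^2$ cuts precede this phase, so by $(*)$ the surviving string
      of $c_j$ is good. The total number of cuts is now less than
      $N^2+2(4n-1)N^2<N^3$.
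  \end{enumerate}
  Afterward, $W$ makes arbitrary legal moves.

  Every cut prescribed in these phases is legal. It is made at a coin $v_i$,
  $r$, or $c_j$ that has at least two strings, so only the far end needs
  checking. The coins $x_i,\bar x_i,z$ stay tied to the ground throughout,
  because fewer than $N^3$ cuts are made.
  In Phase~2 each $w_k$ stays tied to $c_k$, because fewer than $N^2$ cuts are
  made. In Phase~3 the coin $w_j$ holds the last string of $r$.
  So $W$ completes the phases, unless the opponent gets stuck first and loses.

  \medskip\noindent\emph{The count.}
  We apply Lemma~\ref{lem:endgame} to the position at the end of the phases.
  Start with a set $B$ of $n+m$ coins, one for each variable and one for each
  clause:
  \begin{itemize}
    \item For the variable $x_i$, take the remaining neighbor of $v_i$, with
      pendant $v_i$.
    \item For the clause $C_k$, take $w_k$ with pendant $r$ if these two coins
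      are still tied together. Otherwise take $c_k$ with pendant $w_k$.
  \end{itemize}
  Let $u$ be the last coin that $W$ trimmed, and let $y$ be its remaining
  neighbor. The string $uy$ is good.
  \begin{itemize}
    \item If $W$ is Fallon, then $r$ is not tied to $z$, so Phase~3 took place
      and $u=c_j$. Hence $y$ is $w_j$ or a false $x_i$.
      Either way, $y$ is already in $B$.
    \item If $W$ is Trudy, then $y$ is $z$ or a true $x_i$.
      Either way, $y$ is not yet in $B$. Add it, with pendant~$u$.
  \end{itemize}
  None of the named pendants is in $B$, so (ii) holds.
  Every string between two coins has an end among the coins $v_i$, $r$, and
  $c_k$. Each of these coins either lies in $B$ or has a single string, which
  leads into $B$. So (i) holds as well.

  The game therefore ends with $3n+2m+2-|B|$ strings. This is the even number
  $2n+m+2$ if $W$ is Fallon, and the odd number $2n+m+1$ if $W$ is Trudy.
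  Since $G$ has an even number of strings, the number of moves is even in the
  first case and odd in the second. In both cases $W$ moves last and wins.
\end{proof}

\begin{corollary}\label{cor:nimstring}
  Nimstring is PSPACE-complete, even on simple graphs.
\end{corollary}

\begin{proof}
  Apply Lemma~\ref{lem:tails} to the positions built for Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}
  Strings-and-Coins is PSPACE-complete, even on simple graphs.
\end{corollary}

\begin{proof}
  Apply Lemma~\ref{lem:cycle} to the positions of
  Corollary~\ref{cor:nimstring}. Adding a disjoint cycle keeps them simple.
\end{proof}

\section{Open Problems}

Our positions have unbounded degree and need not be planar, so they do not
settle the questions of \cite{DD21} about Nimstring on planar graphs and on
grid graphs. Also, the subdivision in Lemma~\ref{lem:tails} works only because
Nimstring allows the inserted coins to be taken. Is Coins-are-Lava itself
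PSPACE-complete on simple graphs, where it is known as the edge-delete game
(see \cite{BDT26})?

\begin{thebibliography}{BHKM21}

\bibitem[BCG03]{BCG03}
Elwyn R. Berlekamp, John H. Conway, and Richard K. Guy.
\newblock \emph{Winning Ways for Your Mathematical Plays}, volume~3.
\newblock A K Peters, 2nd edition, 2003.

\bibitem[BDT26]{BDT26}
Kyle Burke, Alfie Davies, and Craig Tennenhouse.
\newblock Winning and losing NoGo is PSPACE-complete.
\newblock arXiv:2611.33127, 2026.

\bibitem[BHKM21]{BHKM21}
Kevin Buchin, Mart Hagedoorn, Irina Kostitsyna, and Max van Mulken.
\newblock Dots \& Boxes is PSPACE-complete.
\newblock In \emph{Proceedings of MFCS 2021}. arXiv:2105.02837.

\bibitem[Bon26]{Bon26}
\'Edouard Bonnet.
\newblock Arc Kayles is PSPACE-complete.
\newblock arXiv:2609.23777, 2026.

\bibitem[DD21]{DD21}
Erik D. Demaine and Jenny Diomidova.
\newblock Strings-and-Coins and Nimstring are PSPACE-complete.
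\newblock \emph{Integers}, 21B:A7, 2021. arXiv:2101.06361.

\bibitem[Sch78]{Sch78}
Thomas J. Schaefer.
\newblock On the complexity of some two-person perfect-information games.
\newblock \emph{Journal of Computer and System Sciences}, 16(2):185--225, 1978.

\end{thebibliography}

\end{document}
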